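\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\E}{\mathbb{E}}

\title{Treewidth of toroidal grids and grids in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gima, Morimoto, Okada, and Otachi (2026) proved that the treewidth of the $n\times n$ toroidal grid equals its pathwidth for $n\ge5$.
We extend this equality to every dimension $d$: it holds for the torus $C_n^d$ when $n$ is large and even, and for the grid $P_n^d$ when $n$ is large.
For example, the $n\times n\times n$ grid has treewidth $\lfloor(3n^2+2n)/4\rfloor$ for large $n$.
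For these grids and even tori, the ratio of the two parameters tends to $1$ whenever the number of vertices tends to infinity, which includes hypercubes.
We also settle the last open case in dimension two by showing that the $n\times(n+1)$ toroidal grid has treewidth $2n$ for $n\ge4$.
\end{abstract}

\section{Introduction}

Let $P_n$ and $C_n$ be the path and the cycle on $n$ vertices, and let $F^d$ be the Cartesian product of $d$ copies of a graph $F$.
We call $P_n^d$ a \emph{grid} and $C_n^d$ a \emph{torus}, and we write $T_{m,n}=C_m\cp C_n$.
Our subject is the treewidth $\tw$ of these graphs and its relation to their pathwidth $\pw$, which is always an upper bound.

Ellis and Warren~\cite{EW} proved $\pw(T_{n,n})=2n-1$.
After lower bounds by Wood~\cite{Wood} and Kiyomi et al.~\cite{KOO}, Gima et al.~\cite{GMOO} proved $\tw(T_{n,n})=2n-1$ for $n\ge5$.
Aidun et al.~\cite{Aidun} obtained $\tw(T_{m,n})=2m$ for $n\ge m+2$ and $\tw(T_{n,n+1})\in\{2n-1,2n\}$.
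The last case is left open in~\cite{GMOO}.

In higher dimensions, the pathwidth of grids and even tori follows from vertex-isoperimetric theorems (see~\cite{OS}).
To our knowledge, their treewidth was known only up to constant factors.
It is $\Theta(n^{d-1})$ for fixed $d$ (see Hickingbotham and Wood~\cite{HW}, and Micek and Ueckerdt~\cite{MU} for an explicit bramble), and it is $\Theta(2^d/\sqrt d)$ for the hypercube $P_2^d$ (Chandran and Kavitha~\cite{CK}).
Related recent results are Kaul's lower bounds for general products~\cite{Kaul} and the order of magnitude of the vertex integrity of hypercubes, due to Kozik and \.Zak~\cite{KZ}.

We first complete the two-dimensional case.

\begin{theorem}\label{thm:two}
$\tw(T_{n,n+1})=2n$ for $n\ge4$.
\end{theorem}

\noindent
Since $\tw(T_{3,3})=\tw(T_{3,4})=5$ and $\tw(T_{4,4})=6$~\cite{KOO,Aidun}, this determines $\tw(T_{m,n})$ for all $m,n\ge3$.
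Our main result gives the exact treewidth in every dimension.

\begin{theorem}\label{thm:exact}
For every $d\ge2$ there is $n_0$ such that $\tw(P_n^d)=\pw(P_n^d)$ for all $n\ge n_0$, and $\tw(C_n^d)=\pw(C_n^d)$ for all even $n\ge n_0$.
\end{theorem}

\noindent
Lemma~\ref{lem:plateau} gives a formula for the common value. In dimension three, for large $n$,
\begin{equation}\label{eq:three}
\tw(P_n^3)=\Bigl\lfloor\frac{3n^2+2n}{4}\Bigr\rfloor,
\qquad
\tw(C_n^3)=\frac{3n^2}{2}+\Bigl\lfloor\frac{n-6}{4}\Bigr\rfloor\quad(n\text{ even}).
\end{equation}
Some restriction on $n$ is necessary, as $\tw(C_4^2)=6<7=\pw(C_4^2)$.
Asymptotically, no relation between $n$ and $d$ is needed.

\begin{theorem}\label{thm:asym}
Let $G$ range over the graphs $P_n^d$ ($n\ge2$) and $C_n^d$ ($n\ge4$ even), where $d\ge2$.
Then $\tw(G)=(1-o(1))\,\pw(G)$ as $|V(G)|\to\infty$.
In particular, $\tw(P_2^d)=(1+o(1))\binom{d}{\lfloor d/2\rfloor}$.
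For fixed $d$, the relation $\tw(C_n^d)=(1-o(1))\,\pw(C_n^d)$ also holds for odd $n$.
\end{theorem}

\subsection{Treewidth and branches}

We work with tree decompositions instead of brambles.
Let $G=(V,E)$ satisfy $\tw(G)<k\le|V|$.
Then $G$ has a \emph{smooth} tree decomposition, in which every bag $X_t$ has $k$ vertices and adjacent bags share exactly $k-1$ vertices~\cite{Bod}.
For adjacent nodes $t,t'$, let $D(t,t')$ be the set of vertices outside $X_t$ that occur in a bag on the $t'$ side of the edge $tt'$.
We call it a \emph{branch at $t$}. The following facts are standard.
\begin{itemize}
\item[(B1)] The branches at $t$ partition $V\setminus X_t$, and no edge joins two of them.
\item[(B2)] The sets $D(t,t')$, $X_t\cap X_{t'}$, $D(t',t)$ partition $V$, and no edge joins the first to the last. Thus a branch has at most $k-1$ neighbors.
\item[(B3)] If $t'$ and $t''$ are distinct neighbors of $t$, then $D(t,t'')\subsetneq D(t',t)$.
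\item[(B4)] If at least one of $D(t,t')$ and $D(t',t)$ has a given property for every edge $tt'$, then at some node all branches have this property. (Orient the edges accordingly and take a sink.)
\end{itemize}

\subsection{Overview of the proof}

In each proof we select one bag and study its branches.
In dimension two, counting in rows and columns suffices.
In higher dimensions, the difficulty is that isoperimetric theorems concern separations into two parts, whereas a bag may have many branches.
We overcome this in two steps.
\begin{itemize}
\item A smoothing argument shows that a separator can be shared by at most two parts on average.
This gives Theorem~\ref{thm:asym}. It also shows that, if the treewidth is smaller than the pathwidth, then all but two branches of a central bag are small.
\item We move the small branches from one large branch to the other, one vertex at a time, in a compressed copy of the graph.
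This yields sets with fewer than $\pw(G)$ neighbors, of all intermediate sizes with a bounded number of exceptions.
However, there are at least $n/2-1$ consecutive intermediate sizes for which no such set exists.
\end{itemize}
Compression in slices is the classical tool of Harper~\cite{Harper} and Bollob\'as and Leader~\cite{BL}.
The use of almost complete rows and columns in Section~\ref{sec:two} comes from~\cite{Wood,KOO,Aidun}, and the use of exact isoperimetric values follows the spirit of~\cite{GMOO}.

\section{Preliminaries}

Let $G=(V,E)$ be a graph. For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$.
Let $\beta_G(s)=\min_{|S|=s}|N(S)|$. We omit the subscript when the graph is clear.
For $k\ge1$,
\begin{equation}\label{eq:mirror}
\beta(s)\ge k\quad\Longrightarrow\quad\beta(|V|-k+1-s)\ge k.
\end{equation}
Indeed, suppose that $S'$ has size $|V|-k+1-s$ and fewer than $k$ neighbors.
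Extend $N(S')$ to a set $Y$ of size $k-1$ disjoint from $S'$. Then $V\setminus(S'\cup Y)$ has size $s$, and its neighbors lie in $Y$.

A \emph{split} of $G$ is a partition $(A,B,C,X)$ of $V$, with empty parts allowed, such that no edge joins two of $A$, $B$, $C$.
We always denote the sizes of its parts by $a,b,c,x$.
A \emph{slice} of $F\cp H$ is a set $\{u\}\times V(H)$.
A split of $F\cp H$ induces on this slice a split $(A(u),B(u),C(u),X(u))$ of $H$, with sizes $a_u,b_u,c_u,x_u$.

An ordering of $V$ is \emph{isoperimetric} if, for every initial segment $I$, we have $|N(I)|=\beta(|I|)$ and $I\cup N(I)$ is an initial segment.
The \emph{weight} of a vertex of $P_{n_1}\cp\cdots\cp P_{n_D}$ is the sum of its coordinates, which start from $0$.
The \emph{simplicial order} sorts the vertices by increasing weight, and within each weight in decreasing lexicographic order.
We use the following results, collected in~\cite[Section~2]{OS}.
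\begin{itemize}
\item If $n_1\le\dots\le n_D$, then the simplicial order is isoperimetric (Moghadam; Bollob\'as and Leader~\cite{BL}).
\item The torus $C_{2m}^d$ has an isoperimetric ordering~\cite{Riordan}, and it has the same function $\beta$ as $P_2^d\cp P_m^d$~\cite{BezL}.
\item If a connected graph $G$ has an isoperimetric ordering, then $\pw(G)=\max_s\beta(s)$.
\end{itemize}

A \emph{standard graph} is a graph $G=F^d$ with $d\ge2$, where $F=P_n$ with $n\ge2$ or $F=C_n$ with $n\ge4$ even.
We write $w=\pw(G)$.
The \emph{associated grid} of $G$ is $G$ itself in the first case and $P_2^d\cp P_{n/2}^d$ in the second.

\section{Neighborhood sizes in grids and even tori}

Consider $P_{n_1}\cp\cdots\cp P_{n_D}$ with $2\le n_1\le\dots\le n_D$.
For $0\le j\le D$ and $r\in\mathbb Z$, let $\ell_j(r)$ be the coefficient of $z^r$ in $\prod_{i>j}(1+z+\dots+z^{n_i-1})$.
Put $m_j=\sum_{i\ge j}(n_i-1)$.
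The sequence $\ell_j$ is log-concave and symmetric about $m_{j+1}/2$.

\begin{lemma}\label{lem:formula}
Let $v$ be the $s$th vertex in the simplicial order, and let $r_j=v_j+\dots+v_D$. Then
\[
\beta(s)=\sum_{j=1}^D W_j,\qquad\text{where}\quad W_j=\sum_{i=0}^{n_j-2}\ell_j(r_j-i).
\]
\end{lemma}
\begin{proof}
The case $D=1$ is immediate. Let $D\ge2$, let $I$ be the initial segment ending at $v$, and count the vertices of $N(I)$ with first coordinate $t$.
For $t<v_1$ they are those of weight $r_1$, and there are $\ell_1(r_1-t)$ of them.
For $t>v_1$ they are those of weight $r_1+1$, and there are $\ell_1(r_1+1-t)$ of them.
These numbers add up to $W_1$.
For $t=v_1$ they form the neighborhood, within that slice, of the initial segment ending at $(v_2,\dots,v_D)$.
Induction on $D$ completes the proof.
\end{proof}

For $P_n^d$, the formula in the next lemma is due to Billera and Blanco~\cite{BB}.
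What we mainly need is that the maximum of $\beta$ is attained on a long interval.

\begin{lemma}\label{lem:plateau}
Let $G$ be a standard graph, and define $n_j$ and $\ell_j$ from its associated grid. Then
\[
w=\sum_{j=1}^D\bigl(\text{sum of the $n_j-1$ largest terms of the sequence }\ell_j\bigr).
\]
Moreover, $\beta(s)=w$ for $n_D-1\ge n/2-1$ consecutive integers $s$, all within $|V|/n_D$ of $|V|/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:formula}, the displayed sum is an upper bound on $\beta$.
Choose $r_j=\lfloor m_j/2\rfloor$ for $j<D$, and choose any $r_D\in\{0,\dots,n_D-2\}$.
As $n_{D-1}=n_D$, we have $r_{D-1}=n_D-1$, and these choices define $n_D-1$ consecutive vertices.
For $j<D$, the midpoint of the interval $[r_j-n_j+2,r_j]$ is within $1/2$ of $m_{j+1}/2$, so $W_j$ is as large as possible.
So is $W_D=1$.
Finally, these vertices have a median weight, and at most $|V|/n_D$ vertices have any given weight.
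\end{proof}

For example, $\pw(C_n^2)=2n-1$ for even $n$, and $\pw(P_n^3)=\lfloor(3n^2+2n)/4\rfloor$ (see also~\cite{OS}).
For $C_{2m}^3$, we add to $\pw(P_m^3)$ the largest coefficients of $(1+z)^j(1+\dots+z^{m-1})^3$ for $j=0,1,2$.
Put $q=(3m^2+1)/4$. The coefficient of $(1+\dots+z^{m-1})^3$ at distance $\delta\le3/2$ from the center is $q-\delta^2$.
Hence we add $7q-3$ for odd $m$ and $7q-15/4$ for even $m$.
Thus Theorem~\ref{thm:exact} implies~\eqref{eq:three}.

We also need the limit shape of $\beta$.
A sequence of standard graphs is \emph{regular} if it consists only of grids or only of tori, $|V|\to\infty$, and each of $n$ and $d$ is constant or tends to infinity.
If $d$ is constant, let $\varphi$ be the density of a sum of $d$ independent uniform variables on $[0,1]$, normalized to mean $0$ and variance $1$.
If $d\to\infty$, let $\varphi$ be the standard normal density.
Let $\Phi$ be the distribution function of $\varphi$, and define $h\colon[0,1]\to[0,1]$ by $h(\Phi(z))=\varphi(z)/\varphi(0)$, with $h(0)=h(1)=0$.
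The function $h$ is continuous, and $h(1/2)=1$.
Its derivative at $\Phi(z)$ is a positive constant times $\varphi'(z)/\varphi(z)$.
This is non-increasing by log-concavity, and it tends to infinity as $\Phi(z)\to0$. Hence
\begin{equation}\label{eq:concave}
h(\alpha)>2\alpha\qquad(0<\alpha<1/2).
\end{equation}

\begin{lemma}\label{lem:profile}
Along a regular sequence, let $\sigma=\Theta(n\sqrt d)$ be the standard deviation of the weight of a uniformly random vertex of the associated grid.
Then $w=(\varphi(0)+o(1))|V|/\sigma$, and $\beta(s)=w\,(h(s/|V|)+o(1))$ uniformly in $s$.
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{lem:formula}, and put $z=(r_1-m_1/2)/\sigma$.
The normalized weight converges in distribution to $\Phi$, so $s/|V|=\Phi(z)+o(1)$.
It suffices to prove $\sum_jW_j=(\varphi(z)+o(1))|V|/\sigma$ uniformly.

Suppose that $d\to\infty$, so that $n=o(\sigma)$.
For log-concave sequences, a central limit theorem with variance tending to infinity implies the uniform local limit theorem~\cite{Bender}.
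Applying this to $\ell_j$ for fixed $j$ gives
\begin{equation}\label{eq:local}
W_j=\frac{n_j-1}{n_1\cdots n_j}\cdot\frac{|V|}{\sigma}\,(\varphi(z)+o(1)).
\end{equation}
The first factors telescope, and their sum over $j\le J$ is $1-1/(n_1\cdots n_J)$.
The tail $\sum_{j>J}W_j$ counts the neighbors of an initial segment in the product of the last $D-J$ paths.
These have at most two different weights, so the tail is at most $2\max\ell_J\le(1+o(1))2^{-J}|V|/\sigma$.
Letting $J$ grow proves the claim.

Suppose that $d$ is constant. Let $J$ be the first index with $n_J\to\infty$, so $J=1$ for grids and $J=d+1$ for tori.
For $j<J$, the local limit theorem for $\ell_j$ with density $\varphi$ follows from Riemann sums, since $d\ge2$.
It gives~\eqref{eq:local} for $1\le j<J$, where $n_j=2$.
It also gives $W_J=\ell_{J-1}(r_J)-O(n^{d-2})=2^{1-J}(\varphi(z)+o(1))|V|/\sigma$.
The later terms are $O(n^{d-2})=o(|V|/\sigma)$, and the claim follows again.
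\end{proof}

We record two consequences.

\paragraph{Folding.}
Folding each cycle in half gives a $2^d$-to-one map from $C_{2n}^d$ to $P_n^d$ that sends adjacent vertices to equal or adjacent vertices.
The preimage of a split is a split whose parts have the same densities.
If $n\to\infty$, then by Lemma~\ref{lem:profile} the two graphs have the same function $h$ and asymptotically equal values of $w/|V|$.

\paragraph{Expansion.}
For every fixed $F$ as above and every $\eta>0$, there is $K$ such that, for all $k\ge0$, every set $S$ of density $\alpha$ in $F^k$ satisfies
\begin{equation}\label{eq:expand}
\alpha(1-\alpha)\le\eta+K\sqrt k\,\frac{|N(S)|}{|V(F^k)|}.
\end{equation}
This follows from Lemma~\ref{lem:profile} for large $k$, and from connectivity for bounded $k$.

\section{Proof for two-dimensional tori}\label{sec:two}

In this section we prove Theorem~\ref{thm:two}. The upper bound is known~\cite{Aidun}.
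Let $n\ge4$, and draw $G=T_{n,n+1}$ with $n+1$ rows and $n$ columns.
Suppose that $\tw(G)<2n$, and fix a smooth tree decomposition with bags of size $2n$.

\begin{lemma}\label{lem:twobag}
Some bag has exactly two vertices in every column.
\end{lemma}
\begin{proof}
For $Y\subseteq V$, call a row or column \emph{light} if it contains at most one vertex of $Y$.
A \emph{$Y$-cross} is a set $(R\cup L)\setminus Y$, where $R$ is a light row, $L$ is a light column, and $R\cap L\cap Y=\emptyset$.
Every $Y$-cross is connected.

If $|Y|=2n-1$, then there is a row avoiding $Y$, or there are three light rows.
In either case, for any two light columns, some light row meets both of them outside $Y$.
Hence all $Y$-crosses lie in one component of $G-Y$.
By (B2) and (B4), there is a node $t$ such that no branch $D(t,t')$ contains an $(X_t\cap X_{t'})$-cross.

Put $X=X_t$. An $X$-cross would lie in some branch $D(t,t')$.
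The same row and column would define an $(X_t\cap X_{t'})$-cross, which lies in $D(t,t')$ by (B2).
So there is no $X$-cross.
Since $|X|=2n$, there is a row avoiding $X$, or there are two light rows.
Thus any light column would give an $X$-cross.
It follows that each of the $n$ columns contains at least two, and so exactly two, vertices of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $X$ be the bag from Lemma~\ref{lem:twobag}.
By (B1) and (B2), every component $D$ of $G-X$ has $N(D)\ne X$.
If $D$ meets a column, then both vertices of $X$ in that column belong to $N(D)$.
So no component meets all columns, and no row avoids $X$.

Hence there are two rows $R,R'$ that meet $X$ in single vertices $v,v'$.
Let $L,L'$ be the columns of $v,v'$, and let $D,D'$ be the components containing $R\setminus\{v\}$ and $R'\setminus\{v'\}$.
The only column missed by $D$ is $L$, and the only column missed by $D'$ is $L'$.
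Write $L\cap X=\{v,y\}$. All vertices of $X\setminus\{y\}$ lie in $N(D)$, so $y\notin N(D)$.
Therefore every column adjacent to $L$ contains exactly one vertex of $D$, namely the one in $R$.
Likewise, every column adjacent to $L'$ contains exactly one vertex of $D'$.

If $D=D'$, then $L=L'$ and $y=v'\in N(D)$, a contradiction.
So $D\ne D'$, and each column other than $L,L'$ consists of two vertices of $X$, a path in $D$, and a path in $D'$.

Take a column $M\ne L'$ adjacent to $L$.
Its vertices at distance at least two from $R$ lie in $D'$.
So the $n-2\ge2$ inner vertices of the path $L\setminus\{v\}$ lie in $D'\cup\{y\}$.
One of them is not $y$, and it has a neighbor in $L\setminus X$. This gives $|D'\cap L|\ge2$.
Consequently, the distance $j$ between $L$ and $L'$ satisfies $2\le j\le n/2$.

The number of vertices of $D$ increases by at most two from one column to the next.
Going from $L$ to $L'$ the short way, the last column before $L'$ thus has at most $2j-3$ vertices of $D$.
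It also has one vertex of $D'$ and two of $X$. Hence $n+1\le2j\le n$, a contradiction.
\end{proof}

\section{Proof of the asymptotic bound}

Each of the three parts of a split has its neighborhood in $X$.
The next lemma says that only a factor of two is lost when the three isoperimetric bounds are added.

\begin{lemma}\label{lem:three}
Along a regular sequence, splits with $x=O(w)$ satisfy
\[
x\ge\frac w2\Bigl(h\bigl(\tfrac{a}{|V|}\bigr)+h\bigl(\tfrac{b}{|V|}\bigr)+h\bigl(\tfrac{c}{|V|}\bigr)-o(1)\Bigr).
\]
\end{lemma}
\begin{proof}
We use a random map $\psi\colon V\to V$ that sends adjacent vertices to equal or adjacent vertices, and such that $\psi(v)$ is uniform when $v$ is uniform.
Put $f_S(v)=\Pr[\psi(v)\in S]$, so that $\sum_vf_S(v)=|S|$.
For $D\in\{A,B,C\}$ and adjacent $v,v'$, we have $f_D(v')\le f_D(v)+f_X(v)$.
We choose $\psi$ so that the following hold for each such $D$.
\begin{itemize}
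\item[(i)] $\E_v[f_D(v)(1-f_D(v))]=o(1)$, where $v$ is uniform.
\item[(ii)] Apart from $o(w)$ exceptional vertices $v$, we have $f_D(v')\le f_D(v)+1/2$ for all neighbors $v'$ of $v$.
\end{itemize}

\paragraph{Case 1: $n\to\infty$.}
By folding, we may assume that $G$ is a torus.
Let $\psi(v)=v+Z$, with $Z$ uniform in $\{0,1\}^d$.
Then $f_D(v)$ is the density of $D$ in the cube $v+\{0,1\}^d$.
The cubes of adjacent vertices share half of their vertices, so (ii) holds without exceptions.
Applying~\eqref{eq:expand} with $F=P_2$ in each cube bounds the expectation in (i) by $\eta+K\sqrt d\,x/|V|=\eta+O(K/n)$.
As $\eta$ is arbitrary, (i) holds.

\paragraph{Case 2: $n$ is constant.}
Put each coordinate into a set $R$ independently with probability $\varepsilon$.
Let $\psi$ overwrite the coordinates in $R$ with independent uniform values.
Let $f_{D,R}(v)$ be the density of $D$ in the copy of $F^{|R|}$ through $v$ in the directions $R$.
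Then $f_D=\E_Rf_{D,R}$. By~\eqref{eq:expand} and $x/|V|=O(1/\sqrt d)$,
\[
\E[f_D(1-f_D)]\le\E|f_D-1_D|\le\E|f_{D,R}-1_D|=2\E[f_{D,R}(1-f_{D,R})]\le2\eta+O(K\sqrt\varepsilon).
\]
The hypercontractive inequality for product spaces~\cite[Chapter~10]{OD} gives $\E[f_X^2]\le(x/|V|)^{1+\delta}$, where $\delta>0$ depends only on $n$ and $\varepsilon$.
For fixed $\varepsilon$, only $o(w)$ vertices therefore have $f_X(v)>1/2$.
Letting $\varepsilon\to0$ slowly enough gives both (i) and (ii).

\medskip
We now finish both cases. Let $S_D(t)=\{v: f_D(v)>t\}$.
By (i), $|S_D(t)|=|D|+o(|V|)$, uniformly for $t$ in any compact subinterval of $(0,1)$.
Lemma~\ref{lem:profile} yields
\begin{equation}\label{eq:coarea}
\int_{1/2}^1|N(S_D(t))|\,dt\ge\frac w2\bigl(h(|D|/|V|)-o(1)\bigr).
\end{equation}
Let $v$ be non-exceptional, and put $\xi=\min\{f_X(v),1/2\}$.
If $v\in N(S_D(t))$, then $t\in[f_D(v),f_D(v)+\xi)$.
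We claim that these three intervals meet $[1/2,1]$ in total length at most $\xi$.
This is clear if at most one of them meets it.
If $j\ge2$ of them do, then $f_A(v)+f_B(v)+f_C(v)\le1-\xi$ bounds the total length by
\[
1-\xi+j(\xi-1/2)=\xi+(j-2)(\xi-1/2)\le\xi.
\]
So the sum of the three integrals in~\eqref{eq:coarea} is at most $\sum_vf_X(v)+o(w)=x+o(w)$.
\end{proof}

\begin{lemma}\label{lem:twobig}
Along a regular sequence, suppose that $|X|\le w$ and that $V\setminus X$ is partitioned into sets of size at most $(1/2+o(1))|V|$, with no edges between different sets.
Then $|X|=(1-o(1))w$, and the sets other than the two largest have total size $o(|V|)$.
\end{lemma}
\begin{proof}
Let the sets be $D_1,D_2,\dots$ in non-increasing order of size, adding empty sets if necessary.
Start three groups with $D_1,D_2,D_3$, and add each later set to a group that is currently smallest.
Let $\gamma|V|$ be the smallest final size of a group. Then $\gamma\le1/3$ and $|D_3|\le\gamma|V|$.
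A group that received an additional set has size at most $2\gamma|V|$, and it is no larger than the other two groups together.
Hence all groups have size at most $(1/2+o(1))|V|$, and $\sum_{i\ge3}|D_i|\le6\gamma|V|$.

The densities of the groups sum to $1-o(1)$. By Lemma~\ref{lem:three} and~\eqref{eq:concave},
\[
1\ge|X|/w\ge1+\tfrac12(h(\gamma)-2\gamma)-o(1).
\]
By~\eqref{eq:concave} again, $|X|/w\to1$ and $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
By passing to subsequences, it suffices to consider a regular sequence with $\tw(G)<w$.
Take a smooth tree decomposition with bags of size $\tw(G)+1\le w$.
By (B2) and (B4), some node has only branches of size at most $|V|/2$.
Lemma~\ref{lem:twobig} gives $\tw(G)+1=(1-o(1))w$, and $w\to\infty$.

For the hypercube, Lemma~\ref{lem:profile} with $\sigma=\sqrt d/2$ gives $w=(1+o(1))\binom d{\lfloor d/2\rfloor}$.
For odd $n$, the graph $C_n^d$ contains $C_{n-1}^d$ as a minor and is a minor of $C_{n+1}^d$.
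Both parameters are minor-monotone, and $\pw(C_{n+1}^d)/\pw(C_{n-1}^d)\to1$ for fixed $d$ by Lemma~\ref{lem:profile}.
\end{proof}

\section{Proof of the exact bound}

In this section $d$ is fixed and $n$ is large.
Call a split \emph{traversable} if $\beta(s)\le x$ for all integers $s$ with $a\le s\le a+c$.
For an integer $K\ge0$, call it \emph{$K$-slack} if $\beta(s)\le x-1$ for all integers $s$ with $a\le s\le a+c/2-K$.
We show that a split with small $C$ and $N(A)\ne X$ is $K$-slack for a constant $K$.
The proof is by induction on $d$, and traversability is needed to carry the induction.

\subsection{Passing from slices to the whole graph}

Throughout this subsection, $G=F\cp H$, where $F$ is a path or a cycle, and $H$ is a connected graph with at least two vertices and an isoperimetric ordering.
For non-negative integer vectors $p,g$ indexed by $V(F)$, say that $p$ \emph{fits} $g$ if $p_{u'}\le p_u+g_u$ for every ordered pair of adjacent vertices $u,u'$.

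\begin{lemma}\label{lem:interpolate}
Suppose that $p$ and $q$ fit $g$, that $p_u\le q_u\le|V(H)|$ for all $u$, and that $\beta_H(t)\le g_u$ whenever $p_u\le t\le q_u$.
Then $\beta_G(s)\le\sum_ug_u$ whenever $\sum_up_u\le s\le\sum_uq_u$.
\end{lemma}
\begin{proof}
Let $S$ consist of the first $p_u$ vertices of each slice $u$.
The set $S\cup N(S)$ meets slice $u$ in a union of initial segments, of sizes $p_u+\beta_H(p_u)$ and $p_{u'}$ for the neighbors $u'$ of $u$.
Each size is at most $p_u+g_u$. So $|N(S)|\le\sum_ug_u$, which settles $s=\sum_up_u$.

It remains to show that, if $p\ne q$, we can increase one entry of $p$ by one and keep the hypotheses.
Note that $p_u<q_u$ implies $g_u\ge1$, because $\beta_H(t)\ge1$ for $0<t<|V(H)|$.
Among the $u$ with $p_u<q_u$, choose one with $p_u$ minimum. Let $u'$ be a neighbor of $u$.
If $p_{u'}=q_{u'}$, then $p_u+1\le q_u\le p_{u'}+g_{u'}$.
Otherwise $p_u\le p_{u'}$ and $g_{u'}\ge1$, so again $p_u+1\le p_{u'}+g_{u'}$.
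Hence we can increase $p_u$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that a split of $G$ is traversable in every slice. Then it is traversable.
If, in addition, some $y\in X\setminus N(A)$ lies in a $K$-slack slice, then the split is $2(K+2)^2$-slack.
\end{lemma}
\begin{proof}
For adjacent $u,u'$ we have
\begin{equation}\label{eq:inclusions}
A(u')\subseteq A(u)\cup X(u),\qquad A(u')\cup C(u')\subseteq A(u)\cup C(u)\cup X(u).
\end{equation}
So $(a_u)$ and $(a_u+c_u)$ fit $(x_u)$, and Lemma~\ref{lem:interpolate} gives the first assertion.

Let $o$ be the slice of $y$. Put $g_o=x_o-1$, and $g_u=x_u$ for $u\ne o$.
Since $y\notin N(A)$, the vector $(a_u)$ fits $g$, and $\beta_H(a_o)\le g_o$.
Define the \emph{cost} of a path $o=u_0,\dots,u_k$ in $F$ as $g_{u_0}+\dots+g_{u_{k-1}}$, and let $\rho(u)$ be the minimum cost of a path from $o$ to $u$. Put
\[
q_o=a_o+\max\{0,\lfloor c_o/2\rfloor-K\},\qquad q_u=\min\{a_u+c_u,\ q_o+\rho(u)\}\quad(u\ne o).
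\]
Then $q_u\ge a_u$ for all $u$, because $(a_u)$ fits $g$.
Also $q$ fits $g$: the inequality $q_{u'}\le q_u+g_u$ follows from the definition of $\rho$ if $q_u=q_o+\rho(u)$, and from~\eqref{eq:inclusions} otherwise.
The hypotheses on the slices give $\beta_H(t)\le g_u$ for $a_u\le t\le q_u$.
By Lemma~\ref{lem:interpolate}, $\beta_G(s)\le x-1$ for $a\le s\le\sum_uq_u$.

To estimate this sum, put $\tau_u=a_u+c_u-q_u$ and $e_u=2\tau_u-c_u$. Then
\[
\sum_uq_u=a+\frac c2-\frac12\sum_ue_u,\qquad e_o\le2K+1.
\]
If $\tau_u=0$, then $e_u\le0$.
Suppose that $u\ne o$ and $\tau_u>0$, and let $u'$ precede $u$ on a cheapest path from $o$.
From $q_u\le q_{u'}+g_{u'}\le q_o+\rho(u)=q_u$ we get $q_u=q_{u'}+g_{u'}$. Put
\[
\lambda=(a_{u'}+c_{u'}+x_{u'})-(a_u+c_u).
\]
By~\eqref{eq:inclusions}, $\lambda\ge0$ and $\lambda\ge c_{u'}-c_u$.

If $u'=o$, then $\tau_u=\tau_o-\lambda+1$, and so $e_u\le e_o+2\le2K+3$.

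If $u'\ne o$, then $\tau_{u'}=\tau_u+\lambda>0$ and $e_u-e_{u'}=-2\lambda+c_{u'}-c_u$.
We claim that $e_u\le e_{u'}-1$. This is immediate if $\lambda\ge1$, so let $\lambda=0$.
Then $A(u)\cup C(u)=A(u')\cup C(u')\cup X(u')$.
Since no edge joins $A$ and $C$, this implies first $C(u')\subseteq C(u)$, and then $N_H(C(u'))\subseteq C(u)$.
The set $C(u')$ is non-empty because $\tau_{u'}>0$, and it is not all of $V(H)$ because its slice is traversable.
As $H$ is connected, $c_u>c_{u'}$, and the claim follows.

Following the cheapest path back to $o$, we obtain $e_u\le2K+4-\mathrm{dist}_F(o,u)$.
At most two vertices of $F$ lie at each distance from $o$. Hence
\[
\sum_ue_u\le2K+1+2\sum_{i=1}^{2K+3}i\le(2K+4)^2,
\]
and $\sum_uq_u\ge a+c/2-2(K+2)^2$.
\end{proof}

\subsection{Splits with a small part}

A small set $C$ can still occupy much of a slice, which obstructs the induction.
In that situation $X$ is far from minimum.

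\begin{lemma}\label{lem:thin}
For every $d\ge2$ and $\eta>0$ there is $\varepsilon>0$ such that the following holds for standard graphs $F^d$ with $n$ large.
If a split has $c\le\varepsilon n^d$, and some slice contains at least $\eta n^{d-1}$ vertices of $C$, then $\beta(s)<x$ for $a\le s\le a+c$.
\end{lemma}
\begin{proof}
We find $\gamma\in(0,1)$, depending only on $d$ and $\eta$, such that $x\ge w(h(a/n^d)+\gamma)$ whenever $\varepsilon$ is small and $n$ is large.
The lemma then follows from Lemma~\ref{lem:profile} and the uniform continuity of $h$, after decreasing $\varepsilon$.
By folding, it suffices to treat tori. We may assume that $x\le2w$.

Let $\delta>0$ be small, and let $\varepsilon\le\delta\eta/4$.
Number the slices so that $c_0\ge\eta n^{d-1}$.
By averaging, there are $i,j\in[1,\lceil\delta n\rceil]$ with $c_{-i},c_j\le\eta n^{d-1}/4$.
Consider the $n^{d-1}$ straight paths that run from slice $-i$ through slice $0$ to slice $j$.
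At least $\eta n^{d-1}/2$ of them meet $C$ in slice $0$ and have both ends outside $C$.
Each of those contains at least two vertices of $X$.

Contract each of the $n^{d-1}$ paths to a vertex.
Put this vertex into $X$ if the path meets $X$, and otherwise into the part containing the path.
This gives a split of $C_{n-i-j}\cp C_n^{d-1}$ whose separator has size at most $x-\eta n^{d-1}/2$.
Choose a slice with the fewest separator vertices, and insert $i+j$ copies of it next to it.
We obtain a split of $C_n^d$ with a separator of size at most $x-\eta n^{d-1}/2+O(\delta)w$, whose first part has size $a'=a+O(\delta)n^d$.
By Lemma~\ref{lem:profile},
\[
x\ge\eta n^{d-1}/2+w\bigl(h(a'/n^d)-O(\delta)-o(1)\bigr).
\]
Since $w=\Theta(n^{d-1})$ and $h$ is uniformly continuous, a sufficiently small $\delta$ gives the required $\gamma$.
\end{proof}

\begin{lemma}\label{lem:slack}
For every $d\ge2$ there are $\varepsilon_d>0$ and $K_d$ such that the following holds for standard graphs $F^d$ with $n$ large.
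Every split with $c\le\varepsilon_dn^d$ is traversable, and it is $K_d$-slack if $N(A)\ne X$.
\end{lemma}
\begin{proof}
We use induction on $d$.
Put $\eta=1/2$ if $d=2$, and $\eta=\varepsilon_{d-1}$ otherwise. Take $\varepsilon_d$ from Lemma~\ref{lem:thin}.
By that lemma, we may assume that every slice, in every coordinate direction, contains fewer than $\eta n^{d-1}$ vertices of $C$.
If $d\ge3$, then all slices are traversable by induction, and a slice containing a vertex of $X\setminus N(A)$ is $K_{d-1}$-slack.
So Lemma~\ref{lem:lift} applies, with $K_d=2(K_{d-1}+2)^2$.

Now let $d=2$, and call the rows and columns \emph{lines}.
Put $\kappa=1$ if $F$ is a path and $\kappa=2$ if it is a cycle, so that $\beta_F\le\kappa$.
A line avoiding $C$ is trivially traversable.
A line meeting $C$ has fewer than $n/2$ vertices of $C$, so it has at least $\kappa$ vertices of $X$ and is traversable too.
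By Lemma~\ref{lem:lift}, the split is traversable.

Suppose that $N(A)\ne X$.
If some $y\in X\setminus N(A)$ lies on a $1$-slack line, then Lemma~\ref{lem:lift} shows that the split is $18$-slack.
Assume that there is no such vertex, and let $y\in X\setminus N(A)$.
A line through $y$ is $1$-slack if it has more than $\kappa$ vertices of $X$.
It is also $1$-slack if it has at most three vertices of $C$, since then only the number of its vertices in $A$ needs to be checked.
So each line through $y$ has exactly $\kappa$ vertices of $X$ and at least four vertices of $C$.
Deleting $X$ from the line leaves two paths, both adjacent to $y$.
One lies in $C$. The other has at least two vertices, and it lies in $B$ because $y\notin N(A)$.
After reflecting the coordinates, and writing $\mathbf e_1,\mathbf e_2$ for the unit vectors, we have
\begin{equation}\label{eq:pattern}
y+\mathbf e_i,\ y+2\mathbf e_i\in C,\qquad y-\mathbf e_i,\ y-2\mathbf e_i\in B\qquad(i=1,2).
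\end{equation}
The vertex $y'=y+\mathbf e_1-\mathbf e_2$ is adjacent to $y+\mathbf e_1\in C$ and to $y-\mathbf e_2\in B$, so $y'\in X$.
Its other two neighbors are adjacent to $y+2\mathbf e_1\in C$ and $y-2\mathbf e_2\in B$, respectively, so $y'\notin N(A)$.
The same reasoning therefore applies to $y'$.
As $y'+\mathbf e_2\in C$ and $y'-\mathbf e_1\in B$, condition~\eqref{eq:pattern} holds for $y'$ with the same orientation.

We can thus continue along the diagonal indefinitely.
This is impossible in a grid.
In a torus, it shows that every row has two vertices of $X$, so $x=2n>\pw(C_n^2)$ and the split is $0$-slack.
Hence $K_2=18$ works.
\end{proof}

\subsection{Choosing a central bag}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $d$, and suppose that $\tw(G)<w$ for standard graphs $G=F^d$ with arbitrarily large $n$.
We may assume that they form a regular sequence.
Take a smooth tree decomposition with bags of size $w$.

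By Lemma~\ref{lem:plateau}, $\beta(s)=w$ on an integer interval $[s_1,s_2]$ with at least $n/2-1$ elements, where $s_1,s_2=(1/2+o(1))|V|$.
Put $M=|V|-w+1$.
By~\eqref{eq:mirror}, the interval $[M-s_2,M-s_1]$ has the same properties, so we may assume that $s_1+s_2\le M$.
By (B2), no branch has its size in $[s_1,s_2]$.

The branch at a leaf has size $|V|-w>s_2$.
Among all branches of size greater than $s_2$, choose a smallest one, say $D(t',t)$.
By (B3), every branch at $t$ other than $D(t,t')$ has size at most $s_2$, and hence less than $s_1$.
By (B2), $|D(t,t')|<M-s_2$.
Thus all branches at $t$ are smaller than $M-s_2$, and all but at most one are smaller than $s_1$.

Let $X=X_t$. Let $B$ and $A$ be the largest and second largest branches at $t$, and let $C$ be the union of the others.
This is a split with $x=w$ and $a+b+c=M-1$, and
\[
a<s_1\le s_2\le a+c.
\]
Lemma~\ref{lem:twobig} gives $c=o(n^d)$, and (B2) gives $N(A)\ne X$ and $N(B)\ne X$.
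By Lemma~\ref{lem:slack}, both $(A,B,C,X)$ and $(B,A,C,X)$ are $K_d$-slack for large $n$.

Let $s\in[s_1,s_2]$. Since $s>a$ and $\beta(s)=x$, we have $s>a+c/2-K_d$.
Since $M-s>b$ and $\beta(M-s)=x$, we have $M-s>b+c/2-K_d$. Therefore
\[
a+c/2-K_d<s<a+c/2+K_d+1.
\]
At most $2K_d+1$ integers satisfy these inequalities.
So $n/2-1\le2K_d+1$, which is false for large $n$.
\end{proof}

\section{Concluding remarks}

We determined the treewidth of all two-dimensional toroidal grids, and of all sufficiently large grids $P_n^d$ and even tori $C_n^d$ in each dimension.
A natural common strengthening of Theorem~\ref{thm:exact} for tori and the theorem of~\cite{GMOO} would be that $\tw(C_n^d)=\pw(C_n^d)$ for all $d\ge2$ and $n\ge5$.
We have not proved this, and two obstacles remain.
First, Lemma~\ref{lem:interpolate} needs an isoperimetric ordering of the slices, and Lemma~\ref{lem:plateau} needs exact isoperimetric values.
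We do not have these for odd tori in general, so for odd $n$ and $d\ge3$ we obtain only the leading term.
Second, our threshold $n_0$ depends on $d$, and we have not computed it.
The exact treewidth of the hypercube also remains open.

\end{document}
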